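\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\title{Relations and higher syzygies of current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
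Chari and Greenstein realized the current algebra of a perfect Lie algebra $\lie a$ by showing that $\lie a\otimes t\bc[t]$ is generated in degree one. We extend their theorem to all homological degrees. For an arbitrary Lie algebra $\lie a$, the first $q$ homology groups of $\lie a\otimes t\bc[t]$ live in finitely many degrees if and only if $H_j(\lie a[t])=H_j(\lie a)$ for $j\le q$, and the $q$-th then lives in degrees less than $2q^4$. For the defining relations we obtain the optimal bound: either they have degree at most three, or new ones are needed in every degree. For a Kac--Moody algebra which is neither affine nor $\lie{sl}_2$, the kernel of the Chari--Greenstein realization is generated by a single quadratic element.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\lie a$ be a complex Lie algebra, $\lie a[t]=\lie a\otimes\bc[t]$ its current algebra, and $L=\lie a\otimes t\bc[t]$. Let $F(\lie a)$ be the free Lie algebra on the vector space $\lie a$. Chari and Greenstein \cite[Theorem 1.2]{CG} proved that if $\lie a$ is perfect, then $L$ is a quotient of $F(\lie a)$ and
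$$
\lie a[t]\cong\lie F/\lie k,\qquad \lie F=\lie a\ltimes F(\lie a).
$$
Here $\lie k$ is the sum over all $r$ of the kernels of the bracket maps $F^r(\lie a)\to\lie a$. Generators of $\lie k$ are not determined in \cite{CG}. As a result, the descriptions of modules and of extensions given there involve a separate condition for every $r$.

The graded space $H_1(L)$ counts the generators of $L$, the space $H_2(L)$ counts its relations, and the higher $H_q(L)$ count the higher syzygies. In these terms the realization theorem says that $H_1(L)$ lives in degree one as soon as $H_1(\lie a[t])=H_1(\lie a)$. Our main result, Theorem~\ref{main}, is that this persists for all $q$, with no finiteness assumption on $\lie a$:
$$
H_j(\lie a[t])=H_j(\lie a)\ \text{ for all } j\le q
\iff
H_j(L)\ \text{ lives in degrees }<2j^4\ \text{ for all } 1\le j\le q.
$$
At the first $q$ for which this fails, the components of $H_q(L)$ of degree at least $2q^4$ are non-zero and isomorphic to each other. The proof rests on a family of determinants in the enveloping algebra of $\lie a[t,t^{-1}]$.

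In Section 2 we treat the relations exactly. For perfect $\lie a$, every component of $H_2(L)$ of degree at least four is isomorphic to $H_1(\lie a,\lie a)$. Thus $\lie k$ is generated either in degrees two and three, or in no bounded range of degrees. In the presence of a suitable two-dimensional torus, one quadratic relation defines $\lie a[t]$ up to an explicit central extension. In Section 3 we deduce that for a Kac--Moody algebra which is neither affine nor $\lie{sl}_2$, symmetrizable or not, the single relation $[h_1t,h_2t]=0$ generates $\lie k$. We also show that in symmetrizable indefinite type the resulting quadratic algebra is not Koszul. In Section 4 we return to the modules and extensions of \cite{CG}, and settle the question raised in \cite[Remark 2.3]{CG} for finite-dimensional simple Lie algebras.

For semisimple $\lie a$ the whole of $H_*(L)$ was computed by Garland and Lepowsky \cite{GL}, using the Casimir operator and the affine Weyl group. Neither tool is available in general, and we know of no earlier degree bound valid for arbitrary $\lie a$. Elementary treatments of the relations in the semisimple case were given by Larsson \cite{La} and by Zusmanovich \cite{Z}, who studies $2$-cocycles of current algebras over general non-unital rings. For unital rings the second cohomology was determined by Neeb and Wagemann \cite{NW}; see also \cite{Co}. For Kac--Moody algebras, the Drinfeld type presentation gives $\lie a[t]$ in finite type, a central extension in affine type, and in general only an algebra mapping onto $\lie a[t]$ (cf.~\cite{MRY,GRW}). Under assumptions on the Cartan matrix, the corresponding presentation of the Yangian is reduced to low degrees in \cite{GNW}.

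The criterion in Theorem~\ref{main} is necessary and sufficient, but we have found the best degree bound only for $q\le2$. The example of $\lie{sl}_2$ shows that $H_q(L)$ can reach degree $q(q+1)/2$. Whether that is the true maximum for $q\ge3$ remains open.

\section{Syzygies of the current algebra}

In this section $\lie a$ is an arbitrary complex Lie algebra, of any dimension.

\subsection{}\label{notation}
We write $xf$ for $x\otimes f$. The component of degree $r$ of a space $M$ graded by powers of $t$ is denoted by $M[r]$. For $m\ge0$ put $L_m=\lie a\otimes t^m\bc[t]$, so that $L_0=\lie a[t]$ and $L_1=L$. The homology $H_j(L_m)$ of the Chevalley--Eilenberg complex $\La^\bullet L_m$ is a graded $\lie a[t]$-module on which $L_m$ acts by zero. For $p<m$ we have the Hochschild--Serre spectral sequence
\begin{equation}\label{HS}
E^1_{a,i}=\La^a(L_p/L_m)\otimes H_i(L_m)\Longrightarrow H_{a+i}(L_p),
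\end{equation}
which respects the grading.

\begin{defn}
We say that $\lie a$ satisfies $(H_q)$ if $H_j(\lie a[t])[r]=0$ for all $j\le q$ and $r>0$.
\end{defn}

Since $H_j(\lie a[t])[0]=H_j(\lie a)$, this is the condition of the introduction. Condition $(H_0)$ is empty, and $(H_1)$ means that $\lie a$ is perfect.

\subsection{}\label{main}
We can now state our main result.
\begin{thm}
Let $q\ge1$.
\begin{enumerate}
\item If $\lie a$ satisfies $(H_{q-1})$, then for every $r\ge2q^4$ the inclusion $L\subset\lie a[t]$ and the derivation $d/dt$ induce isomorphisms
$$
H_q(L)[r]\xrightarrow{\ \sim\ }H_q(\lie a[t])[r]\xleftarrow{\ \sim\ }H_q(\lie a[t])[r+1].
$$
\item The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\lie a$ satisfies $(H_q)$.
\item[\rm(b)] $H_j(L)[r]=0$ whenever $1\le j\le q$ and $r\ge2j^4$.
\item[\rm(c)] Each $H_j(L)$, $j\le q$, has only finitely many non-zero graded components.
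\end{itemize}
\end{enumerate}
\end{thm}
For $q=1$, the implication from (a) to (b) is the surjectivity in \cite[Theorem 1.2]{CG}. The proof occupies \ref{det}--\ref{endproof}.

\subsection{}\label{det}
The algebra $U(\lie a[t,t^{-1}])$ acts on $\La^\bullet\lie a[t,t^{-1}]$ by chain maps. Given $x_0,\dots,x_s\in\lie a$ and integers $k_a,c_a$, $0\le a\le s$, consider its element
$$
D(k_0,\dots,k_s;c_0,\dots,c_s)=\sum_{\sigma}\sgn(\sigma)\,
(x_st^{k_s-c_{\sigma(s)}})\cdots(x_0t^{k_0-c_{\sigma(0)}}),
$$
where $\sigma$ runs over the permutations of $\{0,\dots,s\}$. The first part of the next lemma is a non-commutative form of the classical fact that the Hankel matrix of a sum of $j$ geometric progressions has rank at most $j$.

\begin{lem}
Let $D$ be such an element.
\begin{enumerate}
\item If $s\ge j$, then $D$ annihilates $\La^j\lie a[t,t^{-1}]$.
\item If $e\ge0$ and $k_a-c_b\ge-e$ for all $a,b$, then $D(\La^jL_{p+e})\subset\La^jL_p$ for all $p\ge0$.
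\end{enumerate}
\end{lem}
\begin{proof}
Apply $D$ to $y_1t^{n_1}\wedge\dots\wedge y_jt^{n_j}$. By the Leibniz rule, the result is a sum over $\sigma$ and over maps $f:\{0,\dots,s\}\to\{1,\dots,j\}$, where $f(a)$ is the position on which the factor containing $x_a$ acts. For fixed $f$, the permutation $\sigma$ affects only the sign and the exponents. The exponent in position $i$ becomes
$$
n_i+\sum_{f(a)=i}(k_a-c_{\sigma(a)}).
$$
If $f(a)=f(b)$ with $a\ne b$, the terms of $\sigma$ and $\sigma\circ(a\,b)$ therefore cancel. So only injective maps $f$ contribute. There are none in case (i). In case (ii), each exponent is changed at most once and drops by at most $e$.
\end{proof}

\subsection{}\label{trivial}
Our first application is of the kind which, for stable matrix groups and matrix Lie algebras, underlies excision and pro-excision (cf.~\cite{Ha,SW,Mo}). Here no stability is needed.

\begin{lem}
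Suppose that $\lie a$ is perfect, $j,p\ge1$ and $m\ge(j+1)p$. Then $\lie a[t]$ acts by zero on the image of $H_j(L_m)\to H_j(L_p)$.
\end{lem}
\begin{proof}
Fix $x_0,\dots,x_j\in\lie a$ and a cycle $z\in\La^jL_m$. For $0\le s\le j$ set $D_s=D(0,p,\dots,sp;0,p,\dots,sp)$, so that $D_0=x_0$. For $s\ge1$, expansion along the leftmost factor gives
$$
D_s=x_sD_{s-1}+\sum_{c=0}^{s-1}(-1)^{s-c}(x_st^{(s-c)p})D_{s,c},
$$
where $D_{s,c}=D(0,p,\dots,(s-1)p;0,\dots,\widehat{cp},\dots,sp)$. By Lemma~\ref{det}(ii) with $e=jp$, all the cycles $D_sz$ and $D_{s,c}z$ lie in $\La^jL_p$. For $c<s$ the element $x_st^{(s-c)p}$ belongs to $L_p$, so it kills $H_j(L_p)$. Hence $[D_sz]=x_s[D_{s-1}z]$ in $H_j(L_p)$, and Lemma~\ref{det}(i) yields
$$
x_j\cdots x_0[z]=[D_jz]=0 .
$$
As $\lie a$ is perfect, each of its elements is a linear combination of products of $j+1$ elements of $\lie a$ in $U(\lie a)$. So $\lie a$ annihilates the image. The image is an $\lie a[t]$-submodule and $\lie a$ generates $\lie a[t]$ as an ideal, whence the lemma.
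\end{proof}

\subsection{}\label{nilp}
The second application is what keeps our bound polynomial in $q$.

\begin{lem}
Let $j\ge1$ and $2j\le l\le m$. Every homogeneous element of $U(L_l)$ of degree at least $(2j-1)m$ annihilates $H_j(L_m)$.
\end{lem}
\begin{proof}
By a monomial of length $M$ we mean a product $(y_1t^{n_1})\cdots(y_Mt^{n_M})$ with $y_i\in\lie a$ and $n_i\ge0$. Call it reduced if at most $j$ of its exponents are $\ge j$. We claim that a monomial of length $M$ and degree $d$ acts on $\La^j\lie a[t]$ as a linear combination of reduced monomials of degree $d$ and length at most $M$.

We use induction on $M$ and, for fixed $M$, descending induction on $\sum n_i^2$, which is at most $d^2$. Factors may be permuted at the cost of shorter monomials. So we may assume that a monomial which is not reduced contains a subword $(x_jt^{k_j})\cdots(x_0t^{k_0})$ with $j\le k_0\le\dots\le k_j$. This subword is the term $\sigma=1$ of
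$$
D(k_0,k_1+1,\dots,k_j+j;\,0,1,\dots,j),
$$
which acts by zero by Lemma~\ref{det}(i). All the exponents $k_a+a-\sigma(a)$ are non-negative. The sequence $k_a+a$ is strictly increasing, so the rearrangement inequality gives $\sum_a(k_a+a-\sigma(a))^2>\sum_ak_a^2$ for $\sigma\ne1$. The claim follows.

Now $H_j(L_m)$ is a subquotient of $\La^j\lie a[t]$, and it is killed by every monomial having an exponent $\ge m$. A monomial of degree $d$ in $U(L_l)$ has length at most $d/2j$. If it acts non-trivially, the claim therefore forces
$$
d\le j(m-1)+(j-1)\frac{d}{2j},\qquad\text{that is,}\qquad d\le\frac{2j^2}{j+1}(m-1)<(2j-1)m.\qedhere
$$
\end{proof}

\subsection{}\label{compare}
We combine the two lemmas.
\begin{prop}
If $\lie a$ satisfies $(H_{q-1})$, then $H_q(L)[r]\to H_q(\lie a[t])[r]$ is bijective for $r\ge2q^4$.
\end{prop}
\begin{proof}
For $q=1$ and $r\ge2$, both sides equal $\lie a/[\lie a,\lie a]$. Let $q\ge2$, so that $\lie a$ is perfect, and put
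$$
l=2(q-1),\qquad m=ql,\qquad n_j=j(j+3)m .
$$
We shall prove by induction that
\begin{equation}\label{claim}
H_i(L_m)[r]=0\quad\text{for }r>n_i
\end{equation}
for all $0\le i<q$. This is clear for $i=0$. Let $1\le j\le q$ and assume \eqref{claim} for all $i<j$. Set
$$
R=n_{j-1}+2m,\qquad X=H_j(L_m),\qquad Y_p=X/L_pX\quad(0\le p<m).
$$

Consider the terms $E^1_{a,i}$ of \eqref{HS} with $i<j$ and $a+i\le j+1$. They live in degrees at most $n_i+a(m-1)$, and this is less than $R$ because $n_i+m\le n_{i+1}$. Since $E^2_{0,j}=Y_p$, the edge map
\begin{equation}\label{edge}
Y_p[r]\longrightarrow H_j(L_p)[r]
\end{equation}
is bijective for $r\ge R$.

Suppose that $1\le p\le m/(j+1)$. By \eqref{edge} and Lemma~\ref{trivial}, $\lie a[t]$ annihilates $Y_p[r]$ for all $r\ge R$. On the other hand,
$$
Y_0[r]=Y_p[r]\Big/\sum_{k=0}^{p-1}(\lie at^k)\,Y_p[r-k].
$$
Hence $Y_p[r]\to Y_0[r]$ is bijective for $r\ge R+p-1$. Using \eqref{edge} for both $p$ and $0$, we obtain natural isomorphisms
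\begin{equation}\label{iso}
Y_p[r]\cong H_j(L_p)[r]\cong H_j(\lie a[t])[r],\qquad r\ge R+p-1 .
\end{equation}

If $j<q$ we may take $p=l$. Then \eqref{iso} and $(H_{q-1})$ give $Y_l[r]=0$ for $r\ge R+l$. By the graded Nakayama lemma, $X$ is generated over $U(L_l)$ in degrees less than $R+l$. Since $2j\le l$, Lemma~\ref{nilp} shows that $X$ lives in degrees less than
$$
R+l+(2j-1)m\le n_{j-1}+(2j+2)m=n_j .
$$
This completes the induction.

Finally let $j=q$. As $m\ge q+1$, we may take $p=1$ in \eqref{iso}. Here $R=q(q+1)m=2q^2(q^2-1)<2q^4$, and the proposition follows.
\end{proof}

\subsection{}\label{vect}
To compare different degrees, we use the action of $\partial=d/dt$ on $H_*(\lie a[t])$.

\begin{lem}
Let $q,r\ge1$.
\begin{enumerate}
\item The map $\partial:H_q(\lie a[t])[r+1]\to H_q(\lie a[t])[r]$ is surjective.
\item It is bijective if $H_i(L)[r]=0$ for all $i<q$.
\end{enumerate}
\end{lem}
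\begin{proof}
The derivations $E=t^2\partial$, $2t\partial$ and $F=-\partial$ form an $\lie{sl}_2$-triple. The space $H_q(\lie a[t])[r]$ has weight $2r$ and is killed by $F^{r+1}$. If $v$ is an element of it with $F^{k+1}v=0$, then
$$
F^{k+1}Ev=-(k+1)(2r-k)F^kv .
$$
Thus, for $0\le k\le r$, the operator $FE$ preserves $\ker F^{k+1}$ and acts on $\ker F^{k+1}/\ker F^k$ by a non-zero scalar. So $FE$ is invertible in degree $r$, which proves (i).

For (ii), let $T=H_{q-1}(\lie a[t],\lie a[t])$, and let $u$ be the operator on $T$ induced by multiplication by $t$ on the coefficients. Then $[\partial,u]=1$ and $\partial$ is locally nilpotent, so $T=\ker\partial\oplus uT$. By the long exact sequence, $T/uT$ embeds in $H_{q-1}(\lie a[t],\lie a[t]/L)$. The latter is the abutment of a spectral sequence with terms $H_a(\lie a,H_i(L)\otimes\lie a)$, $i<q$, so it vanishes in degree $r$. Hence $\partial$ is injective on $T[r]$.

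Cap product with the $1$-cocycle $\partial$ and exterior multiplication define maps $\iota:H_q(\lie a[t])\to T$ and $w:T\to H_q(\lie a[t])$. On chains,
$$
\iota(y_1\wedge\dots\wedge y_q)=\sum_k(-1)^{k-1}\partial y_k\otimes y_1\wedge\dots\widehat{y_k}\dots\wedge y_q,
\qquad w(y\otimes z)=y\wedge z .
$$
We have $\iota\partial=\partial\iota$ and $wu\iota=t\partial$. So $\iota$ embeds $H_q(\lie a[t])[r+1]$ in $T[r]$ compatibly with $\partial$, and (ii) follows.
\end{proof}

\subsection{}\label{endproof}
\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{compare}, applied to each $j\le q$, shows that (a) implies (b). Clearly (b) implies (c). Assume (c). By \eqref{HS} with $p=0$ and $m=1$, we have $H_j(\lie a[t])[r]=0$ for $j\le q$ and all large $r$. Lemma~\ref{vect}(i) extends this to all $r\ge1$, which is (a).

In part (i), the first isomorphism is Proposition~\ref{compare}. The second follows from Lemma~\ref{vect}(ii) and part (ii) applied to $q-1$.
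\end{proof}

\begin{rem}
By \cite{GL}, $\lie{sl}_2$ satisfies (c) for every $q$. If $e$ is a root vector, the cycle $et\wedge et^2\wedge\dots\wedge et^q$ is not a boundary, because no $(q+1)$-chain has the same weight and degree. So a bound valid for all $\lie a$ must allow the degree $q(q+1)/2$.
\end{rem}

\section{The defining relations}

From now on $\lie a$ is perfect. We sharpen the case $q=2$ of Theorem~\ref{main}, and then give a criterion for one relation to suffice.

\subsection{}\label{forms}
Write $\bar x$ for the copy of $x\in\lie a$ in $F^1(\lie a)$. Thus $[x,\bar y]=\overline{[x,y]}$ in $\lie F$, and the surjection $\lie F\to\lie a[t]$ of \cite{CG} sends $x$ to $x$ and $\bar x$ to $xt$. Its kernel $\lie k$ lives in degrees $\ge2$, and Hopf's formula gives $H_2(L)\cong\lie k/[F(\lie a),\lie k]$. In particular, $\lie k$ is generated in degrees $\le s$ if and only if $H_2(L)[r]=0$ for $r>s$. It makes no difference here whether we generate in $F(\lie a)$ or in $\lie F$, since each $\lie k[r]$ is an $\lie a$-module.

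For any Lie algebra $\lie m$, the dual of $H_1(\lie m,\lie m)$ is $Z(\lie m)/B(\lie m)$. Here $Z(\lie m)$ is the space of bilinear forms satisfying
\begin{equation}\label{Z}
b([x,y],z)=b(x,[y,z])-b(y,[x,z]),
\end{equation}
and $B(\lie m)$ consists of the forms $\lambda([x,y])$ with $\lambda\in\lie m^*$. Symmetrizing \eqref{Z} in $y$ and $z$ shows that $b^+(x,y)=b(x,y)+b(y,x)$ is an invariant form. It also follows from \eqref{Z} that
\begin{equation}\label{torus}
b(h,[x,y])=0\quad\text{if }[h,x]=cx\text{ and }[h,y]=-cy\text{ for some }c\in\bc .
\end{equation}

\subsection{}\label{rel}
The case $m=0$ of the next theorem can also be extracted from \cite{NW}.
\begin{thm}
Let $m\in\{0,1\}$ and $r\ge3m+1$. The assignment
$$
xt^i\wedge yt^j\longmapsto\tfrac1r\,(j\,x\otimes y-i\,y\otimes x),\qquad i+j=r,
$$
induces an isomorphism $H_2(L_m)[r]\cong H_1(\lie a,\lie a)$.
\end{thm}
\begin{proof}
A $2$-cocycle of degree $r$ on $L_m$ is a family of bilinear forms $\phi_i(x,y)=\phi(xt^i,yt^{r-i})$, $m\le i\le r-m$, such that $\phi_i(x,y)=-\phi_{r-i}(y,x)$ and
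\begin{equation}\label{coc}
\phi_i(x,[y,z])+\phi_j(y,[z,x])+\phi_k(z,[x,y])=0,\qquad i,j,k\ge m,\ \ i+j+k=r .
\end{equation}
The transpose of our assignment sends a form $b$ to the family $\phi_i=b-\frac irb^+$. This map is injective, since $i$ takes at least two values, and it carries $B(\lie a)$ onto the coboundaries. If $b^+$ is invariant, then \eqref{coc} for this family is equivalent to \eqref{Z}. Hence it suffices to show that every cocycle has the form $\phi_i=b+i\kappa$ with $\kappa$ symmetric and invariant; skew-symmetry then gives $b^+=-r\kappa$.

Put $\psi_i=\phi_{i+1}-\phi_i$ and $\kappa=\psi_m$. Subtracting \eqref{coc} for $(i,j+1,k)$ from \eqref{coc} for $(i+1,j,k)$, we get
\begin{equation}\label{diff}
\psi_i(x,[y,z])=\psi_j(y,[z,x]),\qquad i,j\ge m,\ \ i+j\le r-1-m .
\end{equation}
Since $r\ge3m+1$ we may take $i=j=m$. So $\kappa(x,[y,z])$ is invariant under cyclic permutations. Consider
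$$
g(u,v,x,y)=\kappa([u,v],[x,y])=\kappa(x,[y,[u,v]]).
$$
This is skew in $u,v$ and in $x,y$, and by the Jacobi identity its cyclic sum over $u,v,y$ vanishes. These are the symmetries of a Riemann curvature tensor, and they imply $g(u,v,x,y)=g(x,y,u,v)$. As $\lie a$ is perfect, $\kappa$ is symmetric, and therefore invariant. (This step is also a special case of the theorem on commuting maps in \cite{BZ}.)

Now \eqref{diff} with $j=m$ gives $\psi_i=\kappa$ for $m\le i\le r-1-2m$. If $m=0$, these are all the indices. If $m=1$, the one remaining form is $\psi_{r-2}(x,y)=\psi_1(y,x)=\kappa(x,y)$.
\end{proof}

\begin{cor}
\begin{enumerate}
\item If $H_1(\lie a,\lie a)=0$, then $\lie k$ is generated by $\lie k[2]$ and $\lie k[3]$.
\item For every $r\ge2$ we have $(\lie k/[\lie F,\lie k])[r]\cong H_1(\lie a,\lie a)$. So if $H_1(\lie a,\lie a)\ne0$, then $\lie k$ needs new generators in every degree $r\ge2$.
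\end{enumerate}
\end{cor}
\begin{proof}
Part (i) is the case $m=1$. The homology of $F(\lie a)$ lives in degrees $0$ and $1$, hence so does that of $\lie F$. Part (ii) now follows from the case $m=0$ and the exact sequence
$$
H_2(\lie F)\to H_2(\lie a[t])\to\lie k/[\lie F,\lie k]\to H_1(\lie F).\qedhere
$$
\end{proof}
By Remark~\ref{endproof}, the cubic relations cannot be dropped in general.

\subsection{}\label{one}
The next result applies, for instance, to every simple Lie algebra containing a two-dimensional $\ad$-diagonalizable subalgebra.

\begin{thm}
Let $\lie t=\bc h\oplus\bc h'$ be a two-dimensional abelian subalgebra acting diagonalizably on $\lie a$. Suppose that each non-zero element of $\lie t$ generates $\lie a$ as an ideal. Then the ideal $\lie j$ of $\lie F$ generated by $[\bar h,\bar h']$ equals $[\lie F,\lie k]$. Thus $\lie F/\lie j$ is a central extension of $\lie a[t]$ by $H_1(\lie a,\lie a)\otimes t^2\bc[t]$.
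\end{thm}
\begin{proof}
Subscripts denote weight spaces for $\lie t$. Under Corollary~\ref{rel}(ii), the class of $[\bar h,\bar h']$ corresponds to a multiple of $h\otimes h'-h'\otimes h$. Since $\lie a_0=\sum_\alpha[\lie a_\alpha,\lie a_{-\alpha}]$, this class is zero by \eqref{torus}. So $\lie j\subset[\lie F,\lie k]$. It remains to prove that the kernel of $\pi:\lie E=\lie F/\lie j\to\lie a[t]$ is central. We follow the pattern of the classical argument for Steinberg Lie algebras (cf.~\cite{Ks}).

Let $\ell\subset\lie t^*$ be a line and $N=\sum_{\beta\notin\ell}\lie a_\beta$. Then $N+[N,N]$ is an ideal of $\lie a$. A non-zero element of $\lie t$ annihilated by $\ell$ is central in the quotient and generates it as an ideal. The quotient is thus abelian and perfect, hence zero. It follows that
\begin{equation}\label{gen}
\lie a[t]_\gamma=\sum_{\beta\notin\ell}\big[\lie a[t]_\beta,\lie a[t]_{\gamma-\beta}\big],\qquad\gamma\in\ell .
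\end{equation}

The derivations $\delta_u=\ad\bar u$ of $\lie E$, $u\in\lie t$, commute with each other, and $\delta_ux=\alpha(u)\bar x$ for $x\in\lie a_\alpha$. For $\alpha\ne0$ and $x\in\lie a_\alpha$ put
$$
\sigma(xt^n)=\delta_u^nx,\qquad\text{where }\alpha(u)=1 .
$$
If $\alpha(v)=0$, then $\delta_v$ kills $x$ and hence every $\delta_u^nx$. So $\sigma$ does not depend on $u$, and clearly $\pi\sigma$ is the identity. Let $y\in\lie a_\beta$ with $\alpha,\beta$ linearly independent, and let $u,v$ be the dual basis of $\lie t$. Then $[\delta_u^ix,\delta_v^jy]=\delta_u^i\delta_v^j[x,y]=\sigma([x,y]t^{i+j})$. In other words,
\begin{equation}\label{St}
[\sigma w,\sigma w']=\sigma[w,w']\quad\text{if $w,w'\in\lie a[t]$ have linearly independent weights.}
\end{equation}

Call $\xi\in\lie E_\gamma$ good if $[\xi,\sigma w]=\sigma[\pi\xi,w]$ for all $w$ of weight $\beta\ne0,-\gamma$. We claim that it is enough to check this for $\beta$ outside one line $\ell$ containing $\gamma$. Indeed, let $\beta\in\ell\setminus\{0,-\gamma\}$. By \eqref{gen} we may take $w=[y,z]$, where $y$ and $z$ have weights outside $\ell$. Two vectors outside $\ell$ whose sum is a non-zero element of $\ell$ are independent. So \eqref{St} gives $\sigma w=[\sigma y,\sigma z]$ and
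$$
[\xi,\sigma w]=[\sigma[\pi\xi,y],\sigma z]+[\sigma y,\sigma[\pi\xi,z]]=\sigma[\pi\xi,w],
$$
as claimed. Taking $\ell=\bc\alpha$, we conclude from \eqref{St} and the Jacobi identity that $\sigma w$ and $[\sigma w,\sigma w']$ are good for all $w\in\lie a[t]_\alpha$, $w'\in\lie a[t]_{-\alpha}$ and $\alpha\ne0$.

Let $S$ be the span of the elements $\sigma w$, and $S_0$ the span of these brackets. We have shown that $[S,S]\subset S+S_0$ and $[S_0,S]\subset S$. So $S+S_0$ is the subalgebra generated by $S$. It contains $x$ and $\bar x$ for all $x\in\lie a_\alpha$, $\alpha\ne0$. Such $x$ generate $\lie a$, and therefore $S+S_0=\lie E$. The kernel of $\pi$ is a sum of weight spaces and meets $S$ trivially, so it lies in $S_0$. Its elements are good, hence they commute with $S$ and are central.
\end{proof}

\section{Kac--Moody algebras}

We now work out the preceding results for Kac--Moody algebras. Our reference for these is \cite{Kac}.

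\subsection{}\label{KM}
Let $A=(a_{ij})_{1\le i,j\le n}$ be an indecomposable generalized Cartan matrix. Let $\lie a$ be the Lie algebra with generators $e_i,f_i,h_i$ and the Chevalley--Serre relations. It is perfect and is graded by $Q=\bigoplus_i\mathbf Z\alpha_i$, with finite-dimensional components. In this section subscripts and weights refer to this grading, and $\hgt$ is the height. We have $\lie a=\lie n^-\oplus\lie h\oplus\lie n$, where the $h_i$ form a basis of $\lie h$ and $\lie n$ is presented by the $e_i$ and the Serre relations.

\begin{thm}
\begin{enumerate}
\item Suppose that $A$ is not affine. Then $H_1(\lie a,\lie a)=0$. If $n\ge2$, then for any $i\ne j$ the element $[\bar h_i,\bar h_j]$ generates $\lie k$ as an ideal of $\lie F$. In particular, $U(L)$ is then a quadratic algebra.
\item If $A$ is affine, then $H_1(\lie a,\lie a)$ is infinite-dimensional. So the ideal $\lie k$ of $\lie F$ needs infinitely many generators in each degree $r\ge2$.
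\item If $A$ is symmetrizable and indefinite, then $(H_4)$ fails. So $H_3(L)$ or $H_4(L)$ is non-zero in all large degrees, and $U(L)$ is not Koszul.
\end{enumerate}
\end{thm}
We do not determine whether $(H_3)$ holds in case (iii). The theorem is proved in \ref{KM1}--\ref{KM4}.

\subsection{}\label{KM1}
\begin{proof}[Proof of Theorem~\ref{KM}(i)]
By \cite[Theorem 4.3]{Kac}, neither $A$ nor its transpose annihilates a non-zero vector with non-negative entries.

Since $\lie h$ acts by zero on $H_1(\lie a,\lie a)$, we need only consider forms $b\in Z(\lie a)$ supported on $(\lie a\otimes\lie a)_\gamma$, where $\gamma(h_i)=0$ for all $i$. By \eqref{Z}, such a form is determined by the functionals $b(e_i,\cdot)$ and $b(f_i,\cdot)$. If $b\ne0$, some $\lie a_{\gamma\pm\alpha_i}$ is therefore non-zero, and then $\lie a_\gamma\ne0$ by the representation theory of $\lie{sl}_2$. So the coefficients of $\gamma$ all have the same sign, which forces $\gamma=0$.

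Thus $b$ is determined by the numbers $b(e_i,f_i)$ and $b(f_i,e_i)$. By \eqref{Z} and \eqref{torus},
$$
2b(e_i,f_i)+2b(f_i,e_i)=b(h_i,h_i)=0 .
$$
Hence $b(x,y)=\lambda([x,y])$, where $\lambda(h_i)=b(e_i,f_i)$ and $\lambda$ vanishes on $\lie n^-\oplus\lie n$. This proves that $H_1(\lie a,\lie a)=0$.

If two rows of $A$ were proportional, the ratio would be negative, contrary to our first observation. So a non-zero $u\in\bc h_i+\bc h_j$ satisfies $\alpha_k(u)\ne0$ for some $k$. The ideal generated by $u$ contains $e_k,f_k,h_k$, and it equals $\lie a$ because $A$ is indecomposable. Theorem~\ref{one} now gives the result.
\end{proof}

\subsection{}\label{KM2}
In view of Corollary~\ref{rel}, the following lemma contains Theorem~\ref{KM}(ii).
\begin{lem}
If $A$ is not of finite type, then $H_1(\lie n,\lie n)$ has weights of arbitrarily large height. If $A$ is affine, so does $H_1(\lie a,\lie a)$.
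\end{lem}
\begin{proof}
Let $\lie m$ be $\lie a$ or $\lie n$. Let $\kappa\ne0$ be an invariant symmetric form supported on $(\lie m\otimes\lie m)_\beta$, with $\hgt\beta>0$. Set $b(x,y)=(\hgt\alpha)\,\kappa(x,y)$ for $x\in\lie m_\alpha$. Then $b\in Z(\lie m)$ and $b^+=(\hgt\beta)\kappa\ne0$, while all forms in $B(\lie m)$ are skew. So $H_1(\lie m,\lie m)_\beta\ne0$, and it suffices to find such forms with $\hgt\beta$ unbounded.

Suppose that $A$ is affine. By \cite[Theorems 7.4 and 8.3]{Kac}, $\lie a$ maps onto a possibly twisted loop algebra inside $\lie g\otimes\bc[s,s^{-1}]$, with $\lie g$ simple. The coefficient of $s^k$ in the Killing form is an invariant form of weight $k\delta$, where $\delta$ is the basic imaginary root. Its restriction to $\lie n$ is non-zero whenever $k$ is a positive multiple of $6$.

In general, there are a set of nodes $J$ and an affine matrix $A'=(a'_{ij})_{i,j\in J}$ with $|a'_{ij}|\le|a_{ij}|$. This is the usual argument classifying Dynkin diagrams. If there were no such $A'$, the affine matrices of size two and those of type $A_l^{(1)}$ would force the diagram of $A$ to be a tree with $a_{ij}a_{ji}\le3$ for $i\ne j$. The remaining affine diagrams would then leave only the finite types. Let $\lie n'$ be the algebra $\lie n$ attached to $A'$. Sending $e_i$ to $e_i$ for $i\in J$, and to $0$ otherwise, respects the Serre relations and defines a graded surjection $\lie n\to\lie n'$. We pull back the forms along it.
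\end{proof}

\subsection{}\label{KM3}
Assume for the rest of the section that $A$ is symmetrizable and indefinite. We need extensions of the adjoint module by highest and lowest weight modules. A related indecomposable module for over-extended algebras appears in \cite{CP}.

Let $P$ be the $Q$-graded $\lie a$-module with generators $\tilde e_i,\tilde f_i,\tilde h_i$ and the following finitely many relations. First, $x\tilde y=\widetilde{[x,y]}$ whenever $x,y$ are among the $e_i,f_i,h_i$ and $[x,y]$ lies in the span of these elements. Second, $e_i^{1-a_{ij}}\tilde e_j=f_i^{1-a_{ij}}\tilde f_j=0$ for $i\ne j$. The map $\tilde x\mapsto x$ gives an exact sequence
\begin{equation}\label{KP}
0\to K\to P\to\lie a\to0 .
\end{equation}

\begin{lem}
The module $K$ has finite-dimensional weight spaces, and $K=K^-\oplus K^+$. Here $K^-$ is a direct sum of infinitely many irreducible highest weight modules, and $K^+$ is the direct sum of their graded duals.
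\end{lem}
\begin{proof}
The $e_i$ and $f_i$ act nilpotently on the generators, so $P$ is integrable. The subspace
$$
\sum_iU(\lie n^-)\tilde f_i+\sum_i\bc\tilde h_i+\sum_iU(\lie n)\tilde e_i
$$
is stable under the $e_i$ and $f_i$, so it is all of $P$. Hence the weight spaces of $P$ are finite-dimensional, and $K$ has no weights of height $0$ or $\pm1$. The parts $K^\pm$ of positive and negative height are therefore submodules, and the Chevalley involution interchanges them. With its grading, $K^-$ is an integrable module in the category $\mathcal O$. It is completely reducible by \cite[Theorems 9.11 and 10.7]{Kac}.

Suppose that it had only finitely many summands. Then there would be a graded presentation $P_1\to P_0\to\lie a\to0$ by finite direct sums of modules $U(\lie a)\otimes_{U(\lie h)}\bc_\gamma$. Such a module is free over $U(\lie n)$, with coinvariants $U(\lie n^-)\otimes\bc_\gamma$. So the heights of the weights of $H_1(\lie n,\lie a)$ would be bounded above. The same holds for $H_2(\lie n,\lie a/\lie n)$, because $\lie n$ is finitely presented. The exact sequence
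$$
H_2(\lie n,\lie a/\lie n)\to H_1(\lie n,\lie n)\to H_1(\lie n,\lie a)
$$
now contradicts Lemma~\ref{KM2}.
\end{proof}

\subsection{}\label{KM4}
\begin{proof}[Proof of Theorem~\ref{KM}(iii)]
Applying \eqref{KP} in each tensor factor in turn, we get connecting maps
$$
H_2(\lie a,\lie a\otimes\lie a)_0\to H_1(\lie a,K\otimes\lie a)_0\to H_0(\lie a,K\otimes K)_0 .
$$
Their cokernels embed in $\Tor_1^{U(\lie a)}(P,\lie a)_0$ and $(K\otimes_{U(\lie a)}P)_0$ respectively. These spaces are finite-dimensional, since $P$ is finitely presented and $\lie a$ and $K$ have finite-dimensional weight spaces. So the composite has finite-dimensional cokernel. It commutes up to sign with the interchange of the tensor factors, because the two composite connecting maps of a $3\times3$ diagram differ by a sign.

By Lemma~\ref{KM3}, the target has infinite-dimensional summands $H_0(\lie a,K^+\otimes K^-)_0$ and $H_0(\lie a,K^-\otimes K^+)_0$, which are swapped by the interchange. Both of its eigenspaces are therefore infinite-dimensional, and hence so is $H_2(\lie a,\La^2\lie a)_0$. On the other hand, $H_2(\lie a,\lie a)_0$ is finite-dimensional, since $\lie a$ is a finitely presented Lie algebra. The exact sequence
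$$
0\to\lie k[2]\to\La^2\lie a\to\lie a\to0
$$
gives $H_2(\lie a,\lie k[2])\ne0$.

The same sequence shows that the only homology of $L$ in degree two is $H_2(L)[2]=\lie k[2]$. By \eqref{HS} we obtain $H_4(\lie a[t])[2]\cong H_2(\lie a,\lie k[2])\ne0$, so $(H_4)$ fails. Condition $(H_2)$ holds by part (i) and Theorem~\ref{rel}. The assertion about $H_3(L)$ and $H_4(L)$ now follows from Theorem~\ref{main}. Koszulity would require $H_q(L)[r]=0$ for $r\ne q$.
\end{proof}

\section{Modules and extensions}

We end with two statements on the description of $\lie a[t]$-modules given in \cite{CG}.

\subsection{}\label{mod}
An $\lie F$-module structure on $V$ is a pair $(\rho,\eta)$, where $\rho$ is a representation of $\lie a$ on $V$ and $\eta\in\Hom_{\lie a}(\lie a,\End V)$ gives the action of the elements $\bar x$. Condition $(C_3)$ of \cite[2.3]{CG} asks that $\lie k[r]$ act by zero for every $r$, so that the pair defines an $\lie a[t]$-module.

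\begin{cor}
\begin{enumerate}
\item If $H_1(\lie a,\lie a)=0$, then $(C_3)$ follows from its cases $r=2,3$. Otherwise it does not follow from any finite number of its cases.
\item Let $\lie a$ be as in Theorem~\ref{KM}(i), with $n\ge2$. Then $(C_3)$ is equivalent to $[\eta(h_1),\eta(h_2)]=0$.
\item For the same $\lie a$, let $V_i=(\rho_i,\eta_i)$, $i=1,2$, be $\lie a[t]$-modules. The kernel of $\Ext^1_{\lie a[t]}(V_1,V_2)\to\Ext^1_{\lie a}(V_1,V_2)$ is the space of $\zeta\in\Hom_{\lie a}(\lie a,\Hom(V_1,V_2))$ satisfying the single equation
$$
\eta_2(h_1)\zeta(h_2)+\zeta(h_1)\eta_1(h_2)=\eta_2(h_2)\zeta(h_1)+\zeta(h_2)\eta_1(h_1),
$$
modulo the maps $x\mapsto\eta_2(x)\psi-\psi\eta_1(x)$ with $\psi\in\Hom_{\lie a}(V_1,V_2)$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) follows from Corollary~\ref{rel}. For its second assertion, take for $V$ the enveloping algebra of the quotient of $\lie F$ by the ideal generated by the given components of $\lie k$. Part (ii) is Theorem~\ref{KM}(i). For (iii), apply (ii) to the pair $(\rho_1\oplus\rho_2,(\eta_1\oplus\eta_2)+\zeta)$. As in \cite[Theorem 3.4]{CG}, changing the splitting over $\lie a$ changes $\zeta$ by exactly the maps indicated.
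\end{proof}

\subsection{}\label{conj}
In \cite[Remark 2.3]{CG} it is suggested that $\eta$ might be a multiple of $\rho$ whenever $\rho$ is irreducible. This is noted there for highest weight modules over a simple Lie algebra, and the general case is left open. The following does not depend on the previous sections.

\begin{prop}
Let $\lie g$ be a finite-dimensional simple Lie algebra, and let $V=(\rho,\eta)$ be a $\lie g[t]$-module which is irreducible over $\lie g$. Then $\eta=a\rho$ for some $a\in\bc$.
\end{prop}
\begin{proof}
The ideal $I=\{f\in\bc[t]:(\lie gf)V=0\}$ is the kernel of a linear map $\bc[t]\to\Hom_{\lie g}(V,\lie g^*\otimes V)$. The target is finite-dimensional, because $\lie g^*\otimes V$ is Noetherian and $\End_{\lie g}V=\bc$. So $I\ne0$. Suppose that $I$ contains no polynomial $t-a$. Then there are $f,g\notin I$ with $fg\in I$ and with either $f=g$ or $f+g=1$. By irreducibility, $(\lie gf)V=(\lie gg)V=V$.

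Let $\{x_i\}$ be an orthonormal basis for the Killing form. The Casimir element $\Omega=\sum x_i^2$ acts by a scalar, and the actions of $\lie gf$ and $\lie gg$ commute. Hence, on $V$,
$$
0=[zg,[yf,\Omega]]=2\sum_i([y,x_i]f)([z,x_i]g),\qquad y,z\in\lie g .
$$

If $f+g=1$, this shows that the kernel of $x\otimes y\mapsto(xf)(yg)$ is a non-zero submodule of the irreducible $\lie g\oplus\lie g$-module $\lie g\otimes\lie g$. So $(\lie gf)(\lie gg)V=0$, a contradiction.

If $f=g$, then $S(\lie g)$ acts on $V$ through $\lie gf$, and the quadrics $\xi\mapsto([\xi,y],[\xi,z])$ act by zero. At a common zero of these we have $(\ad\xi)^2=0$, so $\xi=0$ by the Jacobson--Morozov theorem. The Nullstellensatz gives $(\lie gf)^NV=0$ for some $N$, again a contradiction.
\end{proof}

The statement does not extend to untwisted affine algebras. The tensor product of two non-trivial finite-dimensional irreducible evaluation modules $\rho',\rho''$ at distinct points is irreducible, and it admits $\eta=\rho'\otimes1$.

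\begin{thebibliography}{GNW}
\bibitem[BZ]{BZ} M.~Bre\v sar and K.~Zhao, \emph{Biderivations and commuting linear maps on Lie algebras}, J. Lie Theory \textbf{28} (2018), 885--900.
\bibitem[CP]{CP} M.~Cederwall and J.~Palmkvist, \emph{Tensor hierarchy algebra extensions of over-extended Kac--Moody algebras}, arXiv:2103.02476.
\bibitem[CG]{CG} V.~Chari and J.~Greenstein, \emph{An application of free Lie algebras to current algebras and their representation theory}, arXiv:math/0502409.
\bibitem[Co]{Co} Y.~Cornulier, \emph{On the Koszul map of Lie algebras}, arXiv:1403.3895.
\bibitem[GL]{GL} H.~Garland and J.~Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. \textbf{34} (1976), 37--76.
\bibitem[GNW]{GNW} N.~Guay, H.~Nakajima and C.~Wendlandt, \emph{Coproduct for Yangians of affine Kac--Moody algebras}, arXiv:1701.05288.
\bibitem[GRW]{GRW} N.~Guay, V.~Regelskis and C.~Wendlandt, \emph{Vertex representations for Yangians of Kac--Moody algebras}, arXiv:1804.04081.
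\bibitem[Ha]{Ha} P.~Hanlon, \emph{On the complete $GL(n,\mathbf C)$-decomposition of the stable cohomology of $\mathfrak{gl}_n(A)$}, Trans. Amer. Math. Soc. \textbf{308} (1988), 209--225.
\bibitem[K]{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem[Ks]{Ks} C.~Kassel, \emph{K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra}, J. Pure Appl. Algebra \textbf{34} (1984), 265--275.
\bibitem[La]{La} A.~Larsson, \emph{A periodisation of semisimple Lie algebras}, Homology Homotopy Appl. \textbf{4} (2002), no.~2.
\bibitem[MRY]{MRY} R.~V.~Moody, S.~Eswara Rao and T.~Yokonuma, \emph{Toroidal Lie algebras and vertex representations}, Geom. Dedicata \textbf{35} (1990), 283--307.
\bibitem[Mo]{Mo} M.~Morrow, \emph{Pro unitality and pro excision in algebraic $K$-theory and cyclic homology}, arXiv:1404.4179.
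\bibitem[NW]{NW} K.-H.~Neeb and F.~Wagemann, \emph{The second cohomology of current algebras of general Lie algebras}, arXiv:math/0511260.
\bibitem[SW]{SW} A.~Suslin and M.~Wodzicki, \emph{Excision in algebraic $K$-theory}, Ann. of Math. \textbf{136} (1992), 51--122.
\bibitem[Z]{Z} P.~Zusmanovich, \emph{Invariants of Lie algebras extended over commutative algebras without unit}, J. Nonlinear Math. Phys. \textbf{17} (2010), Suppl.~1, 87--102.
\end{thebibliography}
\end{document}
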